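\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\nwt}{\textup{\textsf{NWT}}}
\newcommand{\minnwt}{\textup{\textsf{Min-NWT}}}
\newcommand{\succnwt}{\textup{\textsf{Succ-NWT}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Node-Weighted Triangles:\\ Minimum Weight in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

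\begin{document}
\maketitle

\begin{abstract}
Triangle detection in node-weighted graphs is a basic test of what weights cost in fine-grained complexity. Akmal and Fischer [ICALP~'26] showed that a triangle of total weight zero can be detected in matrix multiplication time $O(\MM(n))$. To find a \emph{lightest} triangle, their method pays an extra factor $\log W$ for integer weights bounded by $W$. For real weights, the best known bound is $O(\MM(n)+n^2\cdot 2^{O(\sqrt{\log n})})$ [Vassilevska~W., Williams; STOC~'09].

We give a randomized word RAM algorithm that runs in $O(\MM(n))$ time and solves a problem containing both tasks: given real weights and a threshold $a$, find a lightest triangle among those of weight at least $a$. For the zero-weight problem itself we lower the running time to $O(n^2+\MM(n)/\log n)$. We also give a deterministic reduction to unweighted triangle detection with overhead $O(\log n)$. Using the corners theorem, we prove that this overhead is optimal for reductions that copy vertices and delete edges according to the weights.
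\end{abstract}

\section{Introduction}

How much slower does a graph problem become when its input carries weights? Triangle detection is a natural place to ask. An unweighted triangle in an $n$-node graph can be detected in $O(\MM(n))$ time \cite{IR78}, where $\MM(n)$ is the time needed to multiply two $n\times n$ matrices. The matrix multiplication exponent was recently shown to be at most $9/4$ (see \cite{Ope26} for the complex numbers and \cite{Li26} for other coefficients). With weights on the \emph{edges}, the known triangle algorithms are polynomially slower. With weights on the \emph{nodes} the gap is much smaller, and one can hope to determine it exactly.

The weight of a triangle is the sum of its three node weights. The \textsf{Node-Weighted Triangle} problem (\nwt) asks whether some triangle has weight zero, and \minnwt{} asks for a triangle of minimum weight. We study a common generalization, \textsf{Successor Node-Weighted Triangle} (\succnwt). Given a graph with real node weights and a threshold $a\in\R\cup\{-\infty\}$, the task is to find a lightest triangle among those of weight at least $a$, or to report that there is none. Taking $a=0$ solves \nwt, and taking $a=-\infty$ solves \minnwt. The answer also tells us whether a given interval $[a,a']$ contains the weight of a triangle.

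The first truly subcubic algorithms for node-weighted triangles are due to Vassilevska and Williams \cite{VW06}, with an improvement in \cite{VWY06}. Czumaj and Lingas \cite{CL09} then reached $O(\MM(n))+n^{2+o(1)}$ time by a recursion on intervals of the sorted vertices. Vassilevska~W.\ and Williams \cite{VW13} sharpened this to $O(\MM(n)+n^2\cdot2^{O(\sqrt{\log n})})$ for both \nwt{} and \minnwt. Most recently, Akmal and Fischer \cite{AF26} solved \nwt{} in $O(\MM(n))$ time, through a reduction to unweighted triangle detection that loses only a constant factor.

Their reduction relies on the fact that two weights of a zero triangle determine the third, and this fails for inequalities. For \minnwt{} they obtain $O(\MM(n)\log W)$ time on integer weights of absolute value at most $W$. So if $\MM(n)\le n^2\,\mathrm{poly}(\log n)$, which is the regime that motivates \cite{AF26}, no known algorithm solves \minnwt{} in $O(\MM(n))$ time. For real weights the overhead is still superpolylogarithmic.

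We remove this overhead. To state our bounds, for a running time $T$ write
\[
T^*(n)=\sum_{s\in\{1,2,4,\dots\},\ s\le n}\Big(\frac ns\Big)^2\,T(s).
\]
As in \cite{AF26}, we assume that $T(n)/n^2$ is nondecreasing. Then $T^*(n)\le(1+\log n)\,T(n)$. If even $T(n)/n^{2+\varepsilon}$ is nondecreasing for some $\varepsilon>0$, then $T^*(n)=O(T(n))$.

\begin{theorem}\label{thm:succ}
\succnwt{} with real weights can be solved by a randomized algorithm in $O(\MM(n))$ time. More precisely, the running time is $O(n^2+\MM^*(n)/\log n)$.
\end{theorem}

\begin{corollary}
\minnwt{} with real weights can be solved by a randomized algorithm in $O(\MM(n))$ time.
\end{corollary}

For the zero-weight problem, we beat the bound of \cite{AF26} as soon as $\MM(n)/n^2$ is unbounded.

\begin{theorem}\label{thm:exact}
\nwt{} with real weights can be solved by a randomized algorithm in $O(n^2+\MM(n)/\log n)$ time.
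\end{theorem}

These two algorithms count triangles modulo two, with many matrix entries packed into a machine word. Our next result uses neither randomness nor packing, and treats triangle detection as a black box with running time $\Tri(n)$.

\begin{theorem}\label{thm:det}
\succnwt{} with real weights can be solved deterministically in time $O(\Tri^*(n))\le O(\Tri(n)\log n)$.
\end{theorem}

One would like to have $O(\Tri(n))$ here, as \cite{AF26} do for \nwt. We show that no reduction of their kind achieves this, even for deciding whether a triangle of negative weight exists. A \emph{copy reduction} builds unweighted graphs by duplicating and deleting vertices and deleting edges, guided only by the weights, and accepts if one of these graphs has a triangle. (Section~\ref{sec:lower} has the formal definition.) We determine the optimal cost of such reductions, whatever the complexity of triangle detection turns out to be.

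\begin{theorem}\label{thm:lower}
Let $T$ be positive, with $T(m)/m^2$ nondecreasing and $T(m)/m^3$ nonincreasing. Charge $T(m)$ for each tripartite graph whose largest part has $m$ vertices. For detecting a negative node-weighted triangle, every choice of weights admits a copy reduction of cost $O(T^*(n))$. For some choice of integer weights in $[-n,n]$, every copy reduction has cost $\Omega(T^*(n))$.
\end{theorem}

For example, if $T(n)=n^2(1+\log n)^\beta$ with $0\le\beta\le1/2$, or if $T(n)$ is any other near-quadratic bound of the form $\Theta(n^2\log^\beta n)$ that meets the hypotheses, the optimal overhead is $\Theta(\log n)$. For zero triangles it is $\Theta(1)$.

Our algorithms build on known ideas. Czumaj and Lingas \cite{CL09} observed that if the sorted vertices are cut into $g$ intervals, only $O(g^2)$ of the $g^3$ triples of intervals need further attention. They and \cite{VW13} apply this bound to each recursive call separately, so its hidden constant compounds from level to level. We apply it once per level to the whole instance. This leaves $O(\log n)$ levels, each no more expensive than one matrix product. Packing then pays for the number of levels, and Chan's randomized optimization technique \cite{Cha99} replaces binary search over the weights.

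\begin{remark}
Theorems~\ref{thm:succ} and~\ref{thm:exact} are Monte Carlo results with constant error probability, whereas the algorithm of \cite{AF26} is deterministic. They also use the algebraic nature of matrix multiplication algorithms (see Section~\ref{sec:prelim}). Packing speeds up unweighted triangle detection too, so Theorem~\ref{thm:succ} does not say that \minnwt{} is exactly as easy as the unweighted problem. That comparison is the subject of Theorems~\ref{thm:det} and~\ref{thm:lower}.
\end{remark}

\subsection{Additional Related Work}

Li and Vaughn \cite{LV26} use a rectangular version of \minnwt{} to compute minimum $k$-cuts. For edge weights, Alman and Vassilevska Williams \cite{AV26} recently gave the first truly subcubic triangle algorithms. Goyal \cite{Goy26} proves lower bounds for local reductions from edge-weighted to unweighted triangles, and Sheffield, Vassilevska Williams and Xi \cite{SVX26} study the limits of black-box reductions for all-pairs triangle problems. The connection between three-party sum problems and corner-free sets, which underlies Theorem~\ref{thm:lower}, goes back to Chandra, Furst and Lipton \cite{CFL83}.

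\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with $\Theta(\log n)$-bit words, and logarithms are to base two. The weight of a vertex $v$ is a real number $\wt(v)$. We only add and compare weights, at unit cost. Our randomized algorithms have worst-case time bounds and succeed with probability at least $2/3$. They never report an invalid triangle, so $O(\log(1/\delta))$ repetitions reduce the error to $\delta$.

We take $\MM(n)$ in its usual algebraic sense. It is the running time of an algorithm for $n\times n$ matrix multiplication that is correct over every commutative ring and handles the entries only through ring operations, each counted as one step. We write $\Tri(n)$ for the running time of a deterministic algorithm that detects a triangle in a tripartite graph with $n$ vertices per part. Computing modulo $n+1$ shows that $\Tri(n)=O(\MM(n))$ is achievable. We make the same regularity assumption as \cite{AF26}.

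\begin{assumption}\label{ass}
For $T\in\{\MM,\Tri\}$, the ratio $T(n)/n^2$ is at least $1$ and nondecreasing.
\end{assumption}

We may assume that the input $G$ is tripartite, with parts $X,Y,Z$ of size $n$. Indeed, number the vertices and make three copies of them. For every edge $uv$ with $u<v$, join each copy of $u$ to the copies of $v$ in later parts. This preserves the triangles bijectively.

We may also assume that $n\ge2$ is a power of two. Otherwise let $n'$ be the largest power of two below $n$, pad each part to $2n'$ vertices with isolated ones, and halve each part. This gives eight instances of size $n'$. Finally, we sort each part by weight.

Consider a tripartite graph with ordered parts of size $m$, a power of two. For a power of two $s\le m$, cut the parts into consecutive blocks $X_i,Y_j,Z_k$ of $s$ vertices. We call $Q=X_i\times Y_j\times Z_k$ a \emph{cube of side $s$}. If $s>1$, then $Q$ is the disjoint union of eight cubes of side $s/2$, its \emph{children}.

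\section{Node-Weighted Triangle Detection}

The idea behind Theorem~\ref{thm:exact} is that a matrix product over the integers computes more than we need. After random sampling, the \emph{parity} of the number of triangles is enough, and parities can be computed a factor $\log n$ faster. The three lemmas below use standard techniques. We prove them in the form that Section~\ref{sec:succ} also needs.

\begin{lemma}\label{lem:sample}
Let $\mathcal T$ be a nonempty set of triples in $X\times Y\times Z$. If each vertex is kept independently with probability $1/2$, then with probability at least $1/8$ an odd number of triples of $\mathcal T$ have all their vertices kept.
\end{lemma}
\begin{proof}
Let $r_v\in\F_2$ indicate that $v$ is kept. The parity in question is $\sum_{(x,y,z)\in\mathcal T}r_xr_yr_z$. Choose $(x,y,z)\in\mathcal T$ and fix all variables except $r_x,r_y,r_z$. What remains is a multilinear polynomial in which $r_xr_yr_z$ has coefficient one. It is therefore nonzero at one or more of the eight assignments.
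\end{proof}

Let $b$ be the largest power of two with $b^2\le\max\{1,\frac14\log n\}$, so that $b^2=\Theta(\log n)$. A \emph{tile} is a $b\times b$ matrix over $\F_2$, stored in one word. As in the Four Russians method (see \cite{ABH10} for its use with fast multiplication over $\F_2$), we tabulate the product of every two tiles and the parity of the number of ones in every tile. There are $O(\sqrt n)$ table entries, so this takes $O(n)$ time, and we do it once.

\begin{lemma}\label{lem:tiles}
Let $b$ divide $s$. Two $s\times s$ matrices over $\F_2$, given as arrays of tiles, can be multiplied in $O(\MM(s/b))$ time.
\end{lemma}
\begin{proof}
The ring $R$ of tiles is not commutative in general, so we use a form of Strassen's homogenization argument \cite{Str73}. Give $S=\F_2\times R\times R\times R$ coordinatewise addition and the product
\[
(c,u,v,w)\cdot(c',u',v',w')=(cc',\ cu'+c'u,\ cv'+c'v,\ cw'+c'w+uv'+u'v).
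\]
This product is bilinear and commutative, with unit $(1,0,0,0)$. It is associative, because any product of three elements with first coordinate zero vanishes, however it is bracketed. So $S$ is a commutative ring, and its operations take $O(1)$ time using our tables.

Replace each tile $u$ of the first matrix by $(0,u,0,0)$ and each tile $v$ of the second by $(0,0,v,0)$. Multiply the resulting $(s/b)\times(s/b)$ matrices over $S$. Since $(0,u,0,0)\cdot(0,0,v,0)=(0,0,0,uv)$, the last coordinates of the output are the tiles of the product.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $H$ be tripartite with ordered parts of size $m\le n$, a power of two. After $O(m^2)$ preprocessing time, the parity of the number of triangles of $H$ in any given cube of side $s$ can be computed in $O(1+\MM(s)/\log n)$ time.
\end{lemma}
\begin{proof}
Store the $X\times Y$, $Y\times Z$ and $X\times Z$ adjacency matrices as arrays of tiles, padding with zeros if $m<b$. Let $A,B,C$ be their submatrices belonging to the given cube. We need $\sum_{x,z}(AB)_{xz}C_{xz}$ over $\F_2$.

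If $s\ge b$, then $A,B,C$ consist of whole tiles. Compute $AB$ by Lemma~\ref{lem:tiles}. Take the bitwise AND of each of its tiles with the corresponding tile of $C$, and add up the parities of the results. The time is $O(\MM(s/b))$, and $\MM(s/b)\le\MM(s)/b^2$ by Assumption~\ref{ass}.

If $s<b$, then each of $A,B,C$ lies within a single tile. Clear the rows and columns outside the cube, using $O(b)$ masks computed along with the tables. Then do the same calculation on these three tiles in $O(1)$ time.
\end{proof}

We combine these lemmas with a variant of the decomposition of Akmal and Fischer \cite{AF26}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Group each part into \emph{classes} of vertices of equal weight. List all triples of classes, one from each part, whose weights sum to zero. Since the parts are sorted, a two-pointer scan for each class of $X$ does this in $O(n^2)$ total time.

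Consider a listed triple whose classes have sizes $f_1\ge f_2\ge f_3$. Cut the two larger classes into blocks of at most $f_3$ vertices. This splits the triple into at most $\lceil f_1/f_3\rceil\lceil f_2/f_3\rceil\le4f_1f_2/f_3^2$ induced subgraphs. Pad their parts with isolated vertices to the least power of two that is at least $f_3$. In each subgraph, sample vertices as in Lemma~\ref{lem:sample}, delete the edges at all other vertices, and compute the parity of the number of triangles by Lemma~\ref{lem:parity}. Accept if some parity is odd. Repeat this nine times.

\paragraph{Correctness.} All triangles in the subgraphs have weight zero, and every zero triangle lies in one of the subgraphs. So we never accept wrongly, and we reject wrongly with probability at most $(7/8)^9<1/3$.

\paragraph{Running Time.} Two classes from different parts belong to at most one listed triple. Hence the products $f_1f_2$ sum to at most $3n^2$, and the padded part sizes $m_i\le n$ satisfy $\sum_im_i^2\le48n^2$. By Assumption~\ref{ass}, the total time is
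\[
O\Big(n^2+\sum_i\Big(m_i^2+\frac{\MM(m_i)}{\log n}\Big)\Big)
\le O\Big(n^2+\frac{\MM(n)}{n^2\log n}\sum_im_i^2\Big)
\le O\Big(n^2+\frac{\MM(n)}{\log n}\Big).\qedhere
\]
\end{proof}

\section{Lightest Node-Weighted Triangles}\label{sec:succ}

For intuition, suppose that each part has weights $1,\dots,n$. The triples of weight below a threshold $t$ then lie on one side of a plane. Inside a cube that lies entirely on that side, the weights can be ignored. The plane cuts only $O((n/s)^2)$ cubes of side $s$, so we can fill the whole region using $O((n/s)^2)$ cubes of each side $s$. The same count holds for arbitrary real weights, as we now show.

For a cube $Q$, let $\lo(Q)$ and $\hi(Q)$ be the least and greatest weights of its triples, whether or not these are triangles. Since the parts are sorted, both are computable in $O(1)$ time. We say that $Q$ \emph{straddles} $t$ if $\lo(Q)<t\le\hi(Q)$. A cube of side one straddles nothing. Cubes $X_i\times Y_j\times Z_k$ of the same side belong to the same \emph{diagonal} if they have the same pair $(i-k,j-k)$. We order each diagonal by $k$. With $g$ blocks per part there are fewer than $4g^2$ diagonals.

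\begin{lemma}[cf.\ \cite{CL09}]\label{lem:diag}
If $Q$ precedes $Q'$ on a diagonal, then $\hi(Q)\le\lo(Q')$. Consequently, for every $t$, at most one cube on each diagonal straddles $t$.
\end{lemma}
\begin{proof}
Each of the three blocks of $Q$ comes strictly before the corresponding block of $Q'$, which gives the inequality. If both cubes straddled $t$, we would get $t\le\hi(Q)\le\lo(Q')<t$.
\end{proof}

\begin{lemma}\label{lem:partition}
Given a cube $Q$ of side $m$ and $t\in\R\cup\{\pm\infty\}$, in $O(m^2)$ time we can partition the triples of $Q$ of weight less than $t$ into cubes, using at most $8(m/s)^2$ cubes of each side $s$.
\end{lemma}
\begin{proof}
Start by visiting $Q$. On visiting a cube $Q'$, output it if $\hi(Q')<t$ and drop it if $\lo(Q')\ge t$. Otherwise $Q'$ straddles $t$, and we visit its children. The output is a partition of the required set. Every visited cube of side $s<m$ is a child of a straddling cube of side $2s$ inside $Q$. By Lemma~\ref{lem:diag}, there are at most $8\cdot4(m/2s)^2=8(m/s)^2$ such children. Summing over $s$ bounds the time by $O(m^2)$.
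\end{proof}

From now on, fix the threshold $a$ and call a triangle \emph{eligible} if its weight is at least $a$. We start with the deterministic algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We compute a list $L_s$ of cubes of each side $s$.
\medskip
\begin{algorithmic}[1]
\State Let $L_n=\{X\times Y\times Z\}$
\For{$s=n/2,n/4,\dots,1$}
  \State Let $\mathcal C$ be the set of children of the cubes in $L_{2s}$
  \State Let $L_s$ be the set of cubes in $\mathcal C$ that straddle $a$
  \State Test each $Q\in\mathcal C$ with $\lo(Q)\ge a$ for an unweighted triangle\label{l:test}
  \State On each diagonal, add to $L_s$ the first cube (if any) whose test succeeded\label{l:first}
\EndFor
\State Return the lightest triple in $L_1$, or ``none'' if $L_1$ is empty
\end{algorithmic}

\paragraph{Correctness.} Every cube in $L_1$ is an eligible triangle. Suppose that an eligible triangle exists. We claim that for every $s$, some cube of $L_s$ contains an optimal one. This is clear for $s=n$.

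For the inductive step, let $\tau$ be an optimal triangle in a cube $Q\in\mathcal C$. Then $\hi(Q)\ge a$. If $Q$ straddles $a$, it is kept. Otherwise $\lo(Q)\ge a$, and its test succeeds. Line~\ref{l:first} then keeps either $Q$ or an earlier cube $Q'$ on the same diagonal. In the latter case $Q'$ contains a triangle $\tau'$, and Lemma~\ref{lem:diag} gives
\[
a\le\lo(Q')\le\wt(\tau')\le\hi(Q')\le\lo(Q)\le\wt(\tau).
\]
So $\tau'$ is optimal as well.

\paragraph{Running Time.} Each list has at most two cubes per diagonal. Hence $|\mathcal C|\le8\cdot2\cdot4(n/2s)^2=16(n/s)^2$. Line~\ref{l:test} takes $O((n/s)^2\,\Tri(s))$ time. The other lines take $O((n/s)^2)$ time, using an array indexed by the diagonals. The sum over $s$ is $O(\Tri^*(n))$.
\end{proof}

For the randomized algorithm we first solve the decision problem. Put $D(m)=m^2+\MM^*(m)/\log n$. The ratio $\MM^*(m)/m^2$ is nondecreasing by definition, so $D(n/2^j)\le D(n)/4^j$.

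\begin{lemma}\label{lem:test}
There is a randomized test that, given a cube $Q$ of side $m$ and $t\in[a,+\infty]$, runs in $O(D(m))$ time and behaves as follows. If $Q$ contains a triangle with weight in $[a,t)$, it accepts with probability at least $1/8$. Otherwise it rejects.
\end{lemma}
\begin{proof}
Sample the vertices of $Q$ as in Lemma~\ref{lem:sample}. Let $H$ be the subgraph induced by the three blocks of $Q$, with all edges at unsampled vertices deleted. We accept if $H$ has an odd number of triangles with weight in $[a,t)$. This has the stated behaviour by Lemma~\ref{lem:sample}.

The parity we need is the sum of the parities for ``weight less than $t$'' and ``weight less than $a$''. For each of these, take the partition from Lemma~\ref{lem:partition} and apply Lemma~\ref{lem:parity} to all of its cubes. We preprocess $H$ only once. The time is
\[
O\Big(m^2+\sum_{s}\Big(\frac ms\Big)^2\Big(1+\frac{\MM(s)}{\log n}\Big)\Big)\le O(D(m)),
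\]
where $s$ ranges over the powers of two up to $m$.
\end{proof}

It remains to pass from decision to optimization while losing only a constant factor. We use Chan's technique \cite{Cha99}. Since our test can err, we repeat it more often at greater depths of the recursion, where it is cheap.

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Let $\bot$ stand for ``no triangle'', with $\wt(\bot)=+\infty$. We call the following procedure on the cube $X\times Y\times Z$ with $j=0$. At depth $j$ the cube has side $n/2^j$.
\medskip
\begin{algorithmic}[1]
\Procedure{Search}{$Q,j$}
  \If{$Q$ has side one}
    \State \Return its triple if that is an eligible triangle, and $\bot$ otherwise
  \EndIf
  \State Let $\tau=\bot$
  \For{each child $Q'$ of $Q$, in uniformly random order}
    \State Run the test of Lemma~\ref{lem:test} on $Q'$ and $t=\wt(\tau)$, independently $6(j+9)$ times\label{l:batch}
    \If{some run accepts}
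      \State Let $\tau$ be the lighter of $\tau$ and \Call{Search}{$Q',j+1$}
    \EndIf
  \EndFor
  \State \Return $\tau$
\EndProcedure
\end{algorithmic}
\medskip
Let $\opt(Q)$ be the least weight of an eligible triangle in $Q$, or $+\infty$ if there is none. A call on $Q$ \emph{fails} if the weight it returns is not $\opt(Q)$. An execution of line~\ref{l:batch} \emph{errs} if $\opt(Q')<\wt(\tau)$ but all runs reject. Since $(7/8)^6<1/2$, this has probability at most $\varepsilon_j=2^{-j-9}$, conditioned on everything that happened before.

\paragraph{Correctness.} A call always returns an eligible triangle of its cube or $\bot$. We show by downward induction on $j$ that a call at depth $j$ fails with probability at most $2\varepsilon_j$. Calls on cubes of side one never fail.

For a larger cube $Q$, fix a child $Q'$ with $\opt(Q')=\opt(Q)$. The call on $Q$ can fail only if line~\ref{l:batch} errs on $Q'$, or a recursive call on $Q'$ is made and fails. This has probability at most $\varepsilon_j+2\varepsilon_{j+1}=2\varepsilon_j$. In particular, the initial call fails with probability at most $2^{-8}$.

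\paragraph{Running Time.} Fix a call at depth $j$. Say that it is \emph{clean} if none of its own executions of line~\ref{l:batch} errs and none of its direct recursive calls fails. It is not clean with probability at most $8\cdot2\varepsilon_j\le1/32$.

A clean call recurses on a child only if that child has strictly smaller $\opt$ than all earlier children. In a random order, the $i$th child has this property with probability at most $1/i$. So the expected number of direct recursive calls is at most
\[
\sum_{i=1}^8\frac1i+\frac8{32}<3.
\]

Let $t_j$ be the largest expected running time of a call at depth $j$. A recursive call depends only on its cube and on fresh random bits. Its expected time, conditioned on the call being made, is therefore at most $t_{j+1}$. This gives $t_j\le3t_{j+1}+O((j+1)D(n)/4^j)$, and hence
\[
t_0\le O\Big(D(n)\sum_{j\ge0}(j+1)(3/4)^j\Big)\le O(D(n)).
\]
We stop and return $\bot$ if the time exceeds four times this bound. By Markov's inequality, the total error probability is at most $1/4+2^{-8}<1/3$. Finally, $D(n)=O(\MM(n))$ because $\MM^*(n)\le(1+\log n)\MM(n)$.
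\end{proof}

\section{A Lower Bound for Reductions}\label{sec:lower}

Fix the parts $X,Y,Z$ and their weights. A \emph{copy reduction} is a list of tripartite graphs $H_1,\dots,H_q$. Each of their vertices is a copy of a vertex in the corresponding part $X$, $Y$ or $Z$, and inherits its weight. A vertex may have any number of copies. For a tripartite graph $G$ on $X,Y,Z$, let $H_i[G]$ consist of those edges of $H_i$ whose endpoints are copies of adjacent vertices of $G$. We require that, for every $G$,
\[
G\text{ has a triangle of negative weight}\iff\text{some }H_i[G]\text{ has a triangle}.
\]
The cost is $\sum_iT(m_i)$, where $m_i$ is the size of the largest part of $H_i$. Constructing the list is free. The reduction of \cite{AF26} has this form, with zero weight in place of negative weight.

The intuition for the lower bound is as follows. Triples of weight about $-s$ occur at $\log n$ different scales $s$, and the reduction must cover all of them. A graph with $m$ vertices per part is efficient only at scales $s$ close to $m$. If it covered many triples at a much smaller scale, then three of its triangles would combine into a triangle of nonnegative weight.

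A \emph{corner with difference $d$} is a triple of points $(x,y),(x+d,y),(x,y+d)$. We use the following theorem of Jaber, Liu, Lovett, Ostuni and Sawhney.

\begin{theorem}[{\cite[Theorem 1.1]{JLLOS25}}]\label{thm:corners}
There is a constant $c>0$ such that the following holds for every finite abelian group $\Gamma$. If $A\subseteq\Gamma\times\Gamma$ has no corner with nonzero difference, then $|A|\le|\Gamma|^2\exp(-c(\log|\Gamma|)^{1/600})$.
\end{theorem}

We need a version in which only one sign of the difference is forbidden and the coordinates need not lie in a short interval. The proof combines a reflection trick of Green (see the discussion in \cite{JLLOS25}) with standard arguments in the style of the Balog--Szemer\'edi--Gowers theorem and Ruzsa's modelling lemma \cite{TV06}.

\begin{lemma}\label{lem:corners}
Let $g\ge2$, and let $P\subseteq\Z^2$ be a set on which each of $x$, $y$ and $x+y$ takes at most $g$ values. If $P$ has no corner with negative difference, then $|P|=O(g^2/\log^{12}g)$.
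\end{lemma}
\begin{proof}
Write $|P|=\eta g^2$ with $0<\eta\le1$. Let $U,V,S$ be the sets of values of $x$, $y$ and $x+y$ on $P$.

\paragraph{Finding a Symmetric Subset.} View $P$ as a bipartite graph on $U$ and $V$. By two applications of Cauchy--Schwarz, at least $\eta^4g^4$ quadruples $(x,x',y,y')$ satisfy $\{x,x'\}\times\{y,y'\}\subseteq P$. Call a pair in $U^2$ or $V^2$ \emph{poor} if it has fewer than $\eta^2g/2$ common neighbours. At most $g^2(\eta^2g/2)^2=\eta^4g^4/4$ of the quadruples have $(x,x')$ poor, and likewise for $(y,y')$. So in at least $\eta^4g^4/2$ of them neither pair is poor.

Let $\Delta$ be the set of integers with at least $\eta^2g/2$ representations as a difference of two elements of $S$. Then $|\Delta|\le2g/\eta^2$. If $(x,x')$ is not poor, then $x-x'\in\Delta$, since $x-x'=(x+y)-(x'+y)$ for each common neighbour $y$. The same holds for pairs $(y,y')$. Thus at least $\eta^4g^4/2$ pairs of points $(x,y),(x',y')\in P$ have their difference in $\Delta\times\Delta$. By Cauchy--Schwarz, the number of solutions of $p_1-p_2=p_3-p_4$ in $P$ is at least
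\[
(\eta^4g^4/2)^2/|\Delta|^2\ge\eta^{12}g^6/16.
\]
There are at most $g^4$ choices of $(p_1,p_4)$. So for some $v=p_1+p_4$, the set $P'=P\cap(v-P)$ has at least $\eta^{12}g^2/16$ points. The reflection $p\mapsto v-p$ preserves $P'$ and negates the difference of a corner. Hence $P'$ has no corner with nonzero difference.

\paragraph{Compressing the Coordinates.} Let $M=24g$ and choose $\theta\in[0,1)$ uniformly. Write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer. Call an element $u$ of one of the sets $U,V,S$ \emph{crowded} if that set has another element $u'$ with $\|\theta(u-u')\|<2/M$. This has probability at most $4g/M=1/6$. So we can fix $\theta$ such that, for at least half of the points $(x,y)\in P'$, none of $x,y,x+y$ is crowded.

Map these points to $(\varphi(x),\varphi(y))$, where $\varphi(u)=\lfloor M\{\theta u\}\rfloor$. This map is injective on them. Regard its image $A\subseteq\{0,\dots,M-1\}^2$ as a subset of $\Z_{2M}^2$.

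Suppose that $A$ has a corner with nonzero difference. Coordinate differences lie strictly between $-M$ and $M$, so it is also a corner over $\Z$. Its preimages $(x_i,y_i)$ satisfy
\[
\varphi(y_1)=\varphi(y_2),\qquad\varphi(x_1)=\varphi(x_3),\qquad\varphi(x_2)+\varphi(y_2)=\varphi(x_3)+\varphi(y_3),
\]
and $x_1\ne x_2$. The last equation gives $\|\theta(x_2+y_2)-\theta(x_3+y_3)\|<2/M$. Since none of the values involved is crowded, we get $y_1=y_2$, $x_1=x_3$ and $x_2+y_2=x_3+y_3$. This is a corner in $P'$ with nonzero difference, a contradiction.

Theorem~\ref{thm:corners} now yields $\eta^{12}g^2/32\le|A|\le(48g)^2\exp(-c(\log g)^{1/600})$. Thus $\eta$ decays faster than every fixed power of $1/\log g$.
\end{proof}

Let $H$ be a tripartite graph with integer node weights, and let $s$ be a power of two. Let $W_s(H)$ be the set of weight triples $(\wt(x),\wt(y),\wt(z))$ of triangles of $H$ whose total weight lies in $(-2s,-s]$.

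\begin{lemma}\label{lem:scale}
Suppose that $H$ has at most $m$ vertices per part and that all its triangles have negative weight. For every power of two $s\le m$, we have $|W_s(H)|=O\big(m^2s/\log^2(2m/s)\big)$.
\end{lemma}
\begin{proof}
Put $r=2m/s\ge2$ and $K=\log^2r\ge1$. Fix one witnessing triangle for each triple in $W_s(H)$. In each part, let \emph{bucket} $i$ consist of the vertices $v$ with $\lfloor\wt(v)/s\rfloor=i$. A bucket is \emph{small} if it has fewer than $s/K$ vertices, \emph{large} if it has more than $Ks$, and \emph{medium} otherwise.

Given two vertices of a witness, the third weight lies in a known interval of $s$ integers, which meets at most two buckets. So at most $3m^2\cdot2s/K$ witnesses use a small bucket. The large buckets of one part contain at most $\frac m{Ks}\cdot s=m/K$ distinct weights. So at most $3\cdot(m/K)\cdot m\cdot s$ witnesses use a large bucket. Both counts are $O(m^2s/K)$, as required. It remains to bound the number $w$ of witnesses that use only medium buckets.

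Each part has at most $g=\lceil Kr\rceil$ medium buckets. Choose a uniformly random representative from each of them, independently. Each of the $w$ witnesses consists of three representatives with probability at least $(Ks)^{-3}$. Fix a choice for which at least $w/(Ks)^3$ witnesses do so, and identify each of these with its bucket indices $(i,j,k)$.

The weight of such a witness lies between $s(i+j+k)$ and $s(i+j+k)+3(s-1)$. Hence $-4\le i+j+k\le-1$. By keeping a $1/64$ fraction of these witnesses, we can make them agree on the sum $\sigma=i+j+k$ and on the residues of $i$ and $j$ modulo four. Let $P$ be the set of their pairs $(i,j)$. Each of $i$, $j$ and $i+j=\sigma-k$ takes at most $g$ values on $P$.

Suppose that $(i,j),(i-d,j),(i,j-d)\in P$ with $d>0$. Then $d\ge4$, by the residue condition. The last two witnesses have the same third index $k'=\sigma-i-j+d$. Write $x_i,y_j,z_{k'}$ for the representatives. The three witnesses supply the edges $x_iy_j$, $y_jz_{k'}$ and $x_iz_{k'}$, respectively. These form a triangle of weight at least $s(\sigma+d)\ge0$, which is impossible.

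So Lemma~\ref{lem:corners} applies to $P$. Since $r\le g\le2Kr$, we obtain
\[
w\le64(Ks)^3|P|\le O\Big(\frac{K^5r^2s^3}{\log^{12}r}\Big)\le O\Big(\frac{m^2s}{\log^2r}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the upper bound, apply Lemma~\ref{lem:partition} with $t=0$, and take the complete tripartite graph on each cube of the partition. The cost is $O(T^*(n))$.

For the lower bound, let $n\ge4$. Give each of $X$ and $Y$ the weights $1,\dots,n$, and give $Z$ the weights $-1,\dots,-n$. Consider a copy reduction $H_1,\dots,H_q$. Applying its defining property to graphs $G$ that consist of a single triangle shows two things. First, every triangle of every $H_i$ has negative weight. Second, every negative triple in $X\times Y\times Z$ has a copy that is a triangle of some $H_i$.

Assign the \emph{value} $T(s)/s^3$ to each triple of weights with sum in $(-2s,-s]$, where $s$ is a power of two. We bound the total value of the distinct weight triples of triangles in one graph $H_i$, writing $m=m_i$. By Lemma~\ref{lem:scale} and the monotonicity of $T(s)/s^2$, the scales $s\le m$ contribute
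\[
\sum_{s\le m}|W_s(H_i)|\,\frac{T(s)}{s^3}
\le O\Big(\sum_{s\le m}\frac{m^2}{\log^2(2m/s)}\cdot\frac{T(s)}{s^2}\Big)
\le O\Big(T(m)\sum_{\ell\ge1}\frac1{\ell^2}\Big)\le O(T(m)).
\]
The scales $s>m$ contribute at most $m^3$ triples, each of value at most $T(m)/m^3$. So $H_i$ accounts for a total value of $O(T(m_i))$.

On the other hand, let $s\le n/4$. Choose weights $u,v\in\{1,\dots,\lfloor n/4\rfloor\}$ in $X$ and $Y$, and one of the $s$ integer sums in $(-2s,-s]$. The required third weight lies in $(-n,-1]$, so it occurs in $Z$. The negative triples therefore have total value at least $\lfloor n/4\rfloor^2\sum_{s\le n/4}T(s)/s^2$. This is $\Omega(T^*(n))$, because $T(2s)\le8T(s)$ makes the two omitted scales affect the sum by only a constant factor. Every negative triple is accounted for by some $H_i$, so $\sum_iT(m_i)=\Omega(T^*(n))$.
\end{proof}

\section{Additional Remarks}

We close with some direct consequences of the proofs, and with what they leave open.

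\paragraph{Other Objectives.}
Section~\ref{sec:succ} uses only that the weight of a triple is nondecreasing in each of its node weights. So on tripartite graphs, Theorems~\ref{thm:succ} and~\ref{thm:det} hold with the sum replaced by any coordinatewise nondecreasing function that can be evaluated in constant time. A second run with negated weights finds the heaviest triangle of weight at most $a$, and hence the triangle whose weight is closest to $a$.

\paragraph{Counting Weighted Triangles.}
The cubes of Lemma~\ref{lem:partition} are disjoint. Counting the triangles in each of them gives the exact number of triangles with weight in $[a,t)$, deterministically in $O(\MM^*(n))$ time. By the proof of Lemma~\ref{lem:test}, the parity of this number can be computed deterministically in $O(\MM(n))$ time.

\paragraph{Larger Subgraph Patterns.}
For fixed $k$ divisible by three, a standard reduction turns node-weighted copies of a $k$-vertex pattern into node-weighted triangles in a graph with $O(n^{k/3})$ vertices (see \cite[Section~3]{VW13}). So Theorem~\ref{thm:succ} finds a lightest copy, or a lightest copy of weight at least $a$, in $O(\MM(n^{k/3}))$ time.

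\paragraph{Sparse Graphs.}
Suppose that $\MM(n)=O(n^\omega)$. In an $m$-edge graph, the triangles with a vertex of degree at most $d$ can be listed in $O(md)$ time, and at most $2m/d$ vertices have larger degree \cite{AYZ97}. With $d=m^{(\omega-1)/(\omega+1)}$, Theorem~\ref{thm:succ} solves \succnwt{} in $O(m^{2\omega/(\omega+1)})$ time. This includes the case $\omega=2$, where the previous bound for \minnwt{} with real weights was $m^{4/3}\cdot2^{O(\sqrt{\log m})}$ \cite{VW13}.

\paragraph{Open Questions.}
We do not know whether Theorem~\ref{thm:succ} can be derandomized when $\MM(n)$ is near-quadratic. Our deterministic bound in that regime is $O(\MM(n)\log n)$. Theorem~\ref{thm:lower} shows that copy reductions cannot improve it, but says nothing about reductions that inspect the edges of the input or exploit algebraic cancellation.

\end{document}
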